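# L-statistics for high dimensional test problems: all orders, no mixing, and the sharp growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_k$ be the sum of the $k$ largest squared $t$-statistics of $n$ observations in $\mathbb R^p$. Ma, Feng and Wang proved that $T_k$ with fixed $k$ is asymptotically independent of $T_{\lceil\gamma p\rceil}$ when the coordinates are geometrically mixing and $p=o(n^2)$. We remove the mixing assumption, require only four moments, and treat every order $1\le k\le p$. The single growth condition is $k\log^6(ep/k)=o(n^2)$, and it cannot be relaxed to $O(n^2)$. Two L-statistics, the larger of diverging order, are asymptotically independent exactly when the ratio of their orders tends to zero. Sign-flip calibration is valid throughout the same range.

*Keywords:* Asymptotic independence; High-dimensional tests; L-statistics; Self-normalization; Universality.

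## 1 Introduction

The power of a high-dimensional mean test depends on how it pools the coordinates. Sum-type tests detect dense signals (Bai and Saranadasa, 1996; Chen and Qin, 2010). Their classical null theory assumes a linear factor structure for the observations.

Max-type tests detect sparse signals (Cai, Liu and Xia, 2014), and their null theory needs much less structure. Su and Zhao (2026) show that, under third moments and a correlation gap, Gaussian approximation of self-normalized sums over rectangles holds exactly when $\log p=o(n^{1/3})$. Zhang (2015) and Song and Feng (2026) study the bootstrap for top-$k$ sums and for the $k$th largest coordinate, respectively. Zhong, Chen and Xu (2013) study thresholded sums under mixing.

Adaptive tests combine the two types through asymptotic independence. This has been proved under mixing (Xu et al., 2016; He et al., 2021) and for dependent Gaussian vectors (Feng et al., 2024). Shi (2026) isolates the argument common to such proofs.

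Ma, Feng and Wang (2024), hereafter MFW, interpolate between the two types with the L-statistic $T_k$. Their main theorem, Theorem 4, gives asymptotic independence of fixed and proportional orders. It assumes geometric $\alpha$-mixing of the coordinates, and they pose more general dependence as an open problem. They give no limit law for intermediate orders, $k\to\infty$ with $k=o(p)$. For independent variables such orders are classical (Csörgő, Haeusler and Mason, 1991). Later work carries the method to independence testing (Zhao and Ma, 2026) and to change points (Yan, Zhuang and Feng, 2026). The latter again assumes mixing and treats fixed and proportional orders.

This paper makes three contributions.

- We obtain the joint null limit for fixed, intermediate and proportional orders. Apart from fourth moments, the assumptions concern only the correlation matrix.
- We show that the growth condition is sharp at every diverging order.
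- We justify sign-flip calibration under the same condition. For proportional orders this allows $p=o(n^2)$, whereas the bootstrap theorem of MFW requires $p=o(n)$.

The proof linearizes the self-normalized sum as in Jing, Shao and Wang (2003). It then compares multilinear polynomials by Lindeberg's method, following Rotar (1979) and Mossel, O'Donnell and Oleszkiewicz (2010). The new step shows that, under a spectral bound alone, thresholded sums of $t$-statistics are asymptotically multilinear, with an error of the sharp order.

Section 2 states the limit theorems, Section 3 treats sharpness, and Section 4 concludes. The Supplementary Material contains the proofs.

## 2 One sample location problem

Let $X_1,\dots,X_n\in\mathbb R^p$ be independent and identically distributed, with mean $\mu$, variances $\sigma_{jj}>0$ and correlation matrix $R=(r_{jl})$. Their law may depend on $n$, and $n,p\to\infty$. To test $H_0:\mu=0$, put
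$$t_j=\frac{\sqrt n\,\bar X_{\cdot j}}{\hat\sigma_{jj}^{1/2}},\qquad T_k=\sum_{i=1}^k t^2_{(p+1-i)},$$
where $t^2_{(1)}\le\dots\le t^2_{(p)}$. The sample variance may have divisor $n$ or $n-1$.

All results below are under $H_0$. For constants $K<\infty$ and $r<1$, we assume:

- **(C1)** $\max_j \mathrm E X_{1j}^4/\sigma_{jj}^2\le K$.
- **(C2)** $\lambda_{\max}(R)\le K$ and $\max_{j\ne l}|r_{jl}|\le r$.

An order $k=k_n\in\{1,\dots,p\}$ is required to satisfy
$$k\log^6(ep/k)=o(n^2).\tag{G}$$
For fixed $k$ this reads $\log p=o(n^{1/3})$. For $k\asymp p$ it reads $p=o(n^2)$.

Condition (C2) is (A2) of MFW without the lower eigenvalue bound. Their tail condition (A1) implies (C1), except in its polynomial case with $\gamma_0<1$. Even in that case, the variance in their central limit theorem requires finite fourth moments. Nothing replaces their mixing condition (A3). For example, multivariate $t$ distributions with a fixed number $\nu>4$ of degrees of freedom are allowed.

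### 2.1 L-test with fixed parameter

Let $b_p=2\log p-\log\log p$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process.

**Theorem 1.** *Suppose (C1) and (C2) hold and $\log p=o(n^{1/3})$. For each fixed $m$,*
$$\big(t^2_{(p+1-i)}-b_p\big)_{i\le m}\Rightarrow\big(-2\log(\sqrt\pi\,\Gamma_i)\big)_{i\le m}.\tag{1}$$

This is the limit found by MFW. The case $m=1$ also follows from Su and Zhao (2026).

### 2.2 L-test with diverging parameter

Let $Z\sim N(0,1)$ and $(Z_1,\dots,Z_p)\sim N(0,R)$. Write
$$q(x)=\mathrm P(|Z|>x),\qquad g_u(y)=(y^2-u^2)_+,\qquad L^Z(u)=\sum_j g_u(Z_j).$$
Define $u_k\ge0$ by $q(u_k)=k/p$, and set
$$\mu_k=ku_k^2+p\,\mathrm Eg_{u_k}(Z),\qquad \sigma_k^2=\operatorname{var}L^Z(u_k),\qquad \Xi_n(k,k')=\operatorname{corr}\{L^Z(u_k),L^Z(u_{k'})\}.$$

**Theorem 2.** *Suppose (C1) and (C2) hold, and let $k_1,\dots,k_s\to\infty$ satisfy (G). Along any subsequence on which the matrix $(\Xi_n(k_i,k_{i'}))$ converges to some $\Xi$,*
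$$\Big(\frac{T_{k_i}-\mu_{k_i}}{\sigma_{k_i}}\Big)_{i\le s}\Rightarrow N_s(0,\Xi).\tag{2}$$
*Always $\sigma_k^2\asymp k$. If $k\le k'=o(p)$ and $k/k'\to\rho\in(0,1]$, then*
$$\sigma_k^2\sim 8k,\qquad \Xi_n(k,k')\to\sqrt\rho\,\big(1-\tfrac12\log\rho\big).$$

At intermediate orders the limit therefore involves no unknown parameter. For $k=\lceil\gamma p\rceil$, the convergence of types theorem shows that our normalization is equivalent to that of MFW whenever both results apply.

### 2.3 Adaptive test

The main result is the following.

**Theorem 3.** *Suppose (C1) and (C2) hold.*

*(i) In the setting of Theorem 2, the convergences (1) and (2) hold jointly, and the two limits are independent.*

*(ii) Let $k\le k'$ satisfy (G), with $k'\to\infty$ and $k$ fixed or diverging. Then $T_k$ and $T_{k'}$ are asymptotically independent if and only if $k/k'\to0$.*

For calibration, let $T_k^*$ be $T_k$ computed from $\epsilon_1X_1,\dots,\epsilon_nX_n$, where the $\epsilon_a$ are independent random signs. Unlike the bootstrap of MFW, this scheme does not center the rows, and it recomputes the variances.

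**Theorem 4.** *Suppose (C1) and (C2) hold. Let $k_1,\dots,k_s$ satisfy (G), each being fixed or diverging. Then, in probability,*
$$\sup_{y\in\mathbb R^s}\big|\mathrm P(T^*_{k_i}\le y_i,\ i\le s\mid X_1,\dots,X_n)-\mathrm P(T_{k_i}\le y_i,\ i\le s)\big|\to0 .$$

In particular, if $k_i/k_{i+1}\to0$ for all $i$, the sign-flip $p$-values are asymptotically independent and uniform. Their Cauchy combination then has asymptotically exact level.

| | MFW | This paper |
|---|---|---|
| Mixing of coordinates | geometric | none |
| Fixed $k$ | $\log p=o(n^{1/4})$ with exponential tails, or polynomial $p$ | $\log p=o(n^{1/3})$, four moments |
| $k\to\infty$, $k=o(p)$ | no limit law | (G), sharp |
| $k\asymp p$ | $p=o(n^2)$ | $p=o(n^2)$, sharp |
| Resampling | $k^7\log^7(np)=o(n)$, or $k=\lceil\gamma p\rceil$ and $p=o(n)$ | (G) |

## 3 Sharpness of the growth condition

For the maximum, the barrier $\log p\asymp n^{1/3}$ is known (Su and Zhao, 2026). The next theorem covers all diverging orders.

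**Theorem 5.** *(i) There is a bounded law $F$ with mean zero such that, whenever $k\to\infty$ and $k\log^6(ep/k)\asymp n^2$, the following holds. The distributions of $T_k$ for i.i.d. $F$ entries and for i.i.d. normal entries stay bounded apart in Kolmogorov distance.*

*(ii) Let $p$ be a power of two, with $p/n^2\to c\in(0,\infty)$. There are observations with entries $\pm1$ and $R=I$ for which no centering and scaling makes $T_p$ asymptotically standard normal.*

By (i), at the boundary no normalization depending only on $(n,p,k,R)$ can work. By (ii), without mixing, normality itself can fail there.

## 4 Conclusion

Fourth moments and a condition on the correlation matrix determine the joint null law of finitely many L-statistics, up to the sharp boundary (G). We have not treated alternatives or unbounded spectra. Nor have we treated a number of orders that grows with $p$, as in the full dyadic combination proposed by MFW.

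# Supplementary Material

Assume without loss of generality that $\sigma_{jj}=1$, $K\ge3$ and $r\ge1/2$. Put $\xi_{aj}=X_{aj}/\sqrt n$ and
$$S_j=\sum_a\xi_{aj},\quad V_j^2=\sum_a\xi_{aj}^2,\quad Q_j=V_j^2-1,\quad W_j=\frac{S_j}{V_j},\quad \widetilde W_j=\frac{2S_j}{1+V_j^2}.$$
We drop $j$ when only one column is involved. We have $t^2=(n-1)W^2/(n-W^2)$, with numerator $nW^2$ if the divisor is $n$.

At a level $x\ge0$, write $U=1+x$, $q=q(x)$ and $\varepsilon=U^3/\sqrt n$. We use the standard facts that $q\asymp e^{-x^2/2}/U$, that $q(x)e^{x^2/2}$ decreases, that $\operatorname{var}g_x(Z)\asymp q$, and that $\mathrm Eg_x(Z)^m\asymp q$ for fixed $m$.

Call a level $u=u_n$ *admissible* if $k=pq(u)$ is bounded away from zero and $\sqrt k\,\varepsilon^2\to0$. For $u=u_k$ this is (G). Admissibility implies $\log p=o(n^{1/3})$, which we assume throughout. Hence
$$x_*=4\sqrt{\log(np)}\quad\text{satisfies}\quad x_*^3/\sqrt n\to0,$$
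and admissible levels are eventually below $x_*$.

Write $\|f\|^2=\mathrm Ef(Z)^2$. Let $H_d$ be the monic Hermite polynomials and $e_d$ the elementary symmetric polynomials. Define
$$\mathcal M_jf=\sum_{d=0}^n \mathrm E\{f(Z)H_d(Z)\}\,e_d(\xi_{1j},\dots,\xi_{nj}).$$
Then $\mathrm E\mathcal M_jf=\mathrm Ef(Z)$ and $\|\mathcal M_jf\|_2\le\|f\|$. The operator $\mathcal M$ maps $e^{zy}$ to $e^{z^2/2}\prod_a(1+z\xi_a)$.

## S1 Useful lemmas

**Lemma 1.** *(i) We have $\sum_lr_{jl}^2\le K$. If $Y$ is independent of $X_1$, then $\mathrm E\langle X_1,Y\rangle^2\le K\,\mathrm E|Y|^2$. For every $\rho\in L^2$, $\sum_j|\mathrm EX_{1j}\rho|^2\le K\,\mathrm E|\rho|^2$.*

*(ii) If each $G_j$ is a multilinear polynomial in column $j$, or if each $G_j$ is a function of $Z_j$, then $\operatorname{var}\sum_jG_j\le K\sum_j\operatorname{var}G_j$.*

*Proof.* Part (i) follows from $\|R\|\le K$ and duality. For (ii), expand in monomials or in Hermite polynomials. Degree $d$ produces the matrix $(r_{jl}^d)$, whose norm is at most $K$ by Schur's inequality. ∎

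**Lemma 2.** *Suppose that $|\alpha_b-1-\Lambda/n|\le\Delta/n$ for $b\le m\le n$, and that $|\Lambda|^2\le n\Delta$. Then $|e^{-\Lambda m/n}\prod_b\alpha_b-1|\le e^{C\Delta}-1$.*

*Proof.* It suffices to show $|\alpha_be^{-\Lambda/n}-1|\le e^{C\Delta/n}-1$. If $|\Lambda|\le n$, use Taylor's formula. Otherwise $\Delta>|\Lambda|>n$, and the triangle inequality suffices. ∎

Let $\mathcal S$ be the class of real functions $\phi$ whose transform $\hat\phi(z)=\int\phi(s)e^{-zs}ds$ is analytic and $O(e^{-c|z|^4})$ on $|\operatorname{Re}z|\le2$. Put $\phi_u(y)=\phi(U(y-u))$. For $0\le\theta\le U$ and $z=\theta+\mathrm i\omega$, Laplace inversion gives
$$\mathcal M\phi_u=\frac1{2\pi U}\int\hat\phi(z/U)\,e^{-zu+z^2/2}\prod_a(1+z\xi_a)\,d\omega.\tag{S1}$$

**Lemma 3.** *Let $w(s)=e^{-s}+e^{-s/2}$. For every $\phi\in L^2(w)$, we have $\|\phi_u\|^2\le Cq(u)\int\phi^2w$. The class $\mathcal S$ is dense in $L^2(w)$.*

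*Proof.* Substitute $y=u+s/U$ and use $e^{-su/U-s^2/(2U^2)}\le Cw(s)$. For density, convolve a compactly supported function with the kernel whose transform is $e^{-\delta z^4}$. Let $\delta\to0$ and apply Plancherel's theorem on vertical lines. ∎

The lemma applies to $1\{s>0\}$. It also applies to $g_u(y)1\{y>0\}=2(u/U)s_++s_+^2/U^2$, where $s=U(y-u)$.

We next smooth the exceedance indicators. Fix a small constant $c_0>0$. Let $\zeta$ be independent of the data, with density proportional to
$$s^{-4}\sin^4(c_0\sqrt n\,s/8)\,e^{-\sqrt n\,s^2}.$$
For $0<x\le x_*$, define
$$I_j^\pm(x)=\mathrm P(\pm S_j-xQ_j/2+\zeta>x\mid X_1,\dots,X_n).$$
The following lemma is the central estimate.

**Lemma 4.** *For every $\eta>0$ there is $C_\eta$ such that, for large $n$ and all $0<x\le x_*$,*
$$\Big\|\sum_j\big\{I_j^+(x)+I_j^-(x)-\mathcal M_j1_{\{|y|>x\}}\big\}\Big\|_1\le\frac Ux\big(\eta\sqrt{pq}+C_\eta\,pq\,\varepsilon^2\big).$$

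*Proof.* Put $\bar q=e^{-x^2/2}/x\le CqU/x$, $z=x+\mathrm i\omega$ and $\chi(z)=\mathrm Ee^{z\zeta}$.

*Step 1: a product formula.* The density of $\zeta$ is at most $C\sqrt n(1+\sqrt n|s|)^{-4}e^{-\sqrt n s^2}$. Hence
$$\mathrm E(1+n\zeta^2)e^{x_*|\zeta|}\le C,\qquad |\chi(z)|\le C,\qquad |\chi(z)-1|\le C|z|^2/n.\tag{S2}$$
The factor $s^{-4}\sin^4(c_0\sqrt ns/8)$ has Fourier support in $[-c_0\sqrt n/2,\,c_0\sqrt n/2]$. Therefore $|\chi(z)|\le Cn\,e^{-\omega^2/(16\sqrt n)}$ for $|\omega|\ge c_0\sqrt n$.

Laplace inversion gives
$$I^+=\frac1{2\pi}\int\frac{\chi(z)}z\,e^{-zx/2}\prod_a\psi_z(\xi_a)\,d\omega,\qquad \psi_z(\xi)=e^{z(\xi-x\xi^2/2)}.$$
Since $|\psi_z|\le e^{1/2}$ and $x\le|z|$, for all real $\xi$ we have
$$\psi_z(\xi)=1+z\xi+P_2\xi^2+P_3\xi^3+O(|z\xi|^4),\qquad P_2=\frac{z(z-x)}2,\quad P_3=\frac{z^3}6-\frac{z^2x}2.\tag{S3}$$
The corresponding lower-order remainder bounds also hold.

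In particular $\|\prod_a\psi_z(\xi_a)\|_2\le e^{Cx^2}$. The range $|\omega|>c_0\sqrt n$ thus contributes at most $e^{-c\sqrt n}$ in $L^2$. This is smaller than every power of $(np)^{-1}$, so we discard that range.

Put $\kappa=\mathrm EX_{1j}^3$ and $\nu=\mathrm E\psi_z(\xi)$. On the remaining range,
$$n\log\nu=P_2+\kappa P_3/\sqrt n+O(|z|^4/n),\qquad |z|^3/\sqrt n\le C\varepsilon+Cc_0\omega^2.\tag{S4}$$
Also $P_2-zx/2=-(x^2+\omega^2)/2$. For small $c_0$, and for $m=n$ or $n-1$, we conclude that
$$\chi(z)e^{-zx/2}\nu^m=e^{-(x^2+\omega^2)/2}\big\{1+\kappa P_3/\sqrt n+O(\varepsilon^2e^{\omega^2/4})\big\}.\tag{S5}$$
Passing from $I^+$ to $I^-$ negates the data and hence $\kappa$.

*Step 2: degrees zero and one.* We use the Hoeffding decomposition with respect to the rows. The variable $\mathcal M_j1_{\{|y|>x\}}$ has mean $q$ and no component of degree one. By (S5),
$$\mathrm EI^\pm=q/2+O(\bar q\varepsilon),\qquad \mathrm E(I^++I^-)=q+O(\bar q\varepsilon^2).$$

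The degree-one part of $I_j^++I_j^-$ is $\sum_a\{h_j(\xi_{aj})-\mathrm Eh_j(\xi_{aj})\}$, where (S3) and (S5) give
$$h_j(\xi)=\alpha_{1j}\xi+\alpha_{2j}\xi^2+\alpha_{3j}\xi^3+O(\bar qU^4\xi^4).$$
The leading terms of $\alpha_{1j}$ and $\alpha_{3j}$ cancel between the two signs. The leading term of $\alpha_{2j}$ vanishes because $P_2/z=\mathrm i\omega/2$ is odd in $\omega$. Thus
$$|\alpha_{1j}|+|\alpha_{2j}|\le Ce^{-x^2/2}\varepsilon,\qquad|\alpha_{3j}|\le C\bar qU^3\varepsilon.$$
By Lemma 1, the linear terms have total $L^2$ norm at most $C\varepsilon\sqrt{pq}$. In each column, the centered quadratic terms have $L^2$ norm at most $Ce^{-x^2/2}\varepsilon/\sqrt n\le C\bar q\varepsilon^2$. In each column, the remaining terms have $L^1$ norm at most $C\bar q\varepsilon^2$. These bounds are of the required size.

*Step 3: a single column.* Put $G_j=\mathcal M_j1_{(x,\infty)}$. We claim that, for large $n$,
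$$\|I_j^+-G_j\|_2\le C\eta(U/x)\sqrt q.\tag{S6}$$
By Lemma 3, choose $\phi\in\mathcal S$, independent of $x$, with $\|\phi_x-1_{(x,\infty)}\|\le\eta\sqrt q$. Use (S1) with variable $z'=\mathrm i\omega'$, and put $\ell=|z|+|z'|$. Then
$$\mathrm E\psi_z(\xi)(1+z'\xi)=1+(P_2+zz')/n+O(\ell^3n^{-3/2}).$$
Apply Lemma 2 with $\Delta=C(\ell^3/\sqrt n+\ell^4/n)$. Separating $|\omega|\le2|\omega'|$ from $|\omega|>2|\omega'|$ gives
$$\Delta\le Cc_0(\omega+\omega')^2+C\varepsilon(1+|\omega'/U|^4).$$
We also have $\Delta\le C\varepsilon(1+|\omega+\omega'|+|\omega'/U|)^4$.

The main term of the double integral for $\mathrm E(I^+\mathcal M\phi_x)$ has integrand
$$(4\pi^2Uz)^{-1}\hat\phi(z'/U)\,e^{-x^2/2-(\omega+\omega')^2/2}.$$
Its integral over $\mathbb R^2$ is $\mathrm E[1\{Z>x\}\phi_x(Z)]$. Its decay in $\omega+\omega'$ and in $\omega'/U$ absorbs $e^{C\Delta}$. Hence the total error is $O_\phi(\bar q\varepsilon)$. Since $0\le I^+\le1$,
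$$\|I^+-\mathcal M\phi_x\|_2^2\le\mathrm EI^+-2\mathrm E(I^+\mathcal M\phi_x)+\|\phi_x\|^2=\|1_{(x,\infty)}-\phi_x\|^2+O_\phi(\bar q\varepsilon).$$
This proves (S6).

*Step 4: degrees at least two.* By symmetry it suffices to treat $I^+$. Let $\Pi_j$ be the orthogonal projection onto multilinear polynomials in column $j$. Lemma 1(ii) and (S6) control the part of $\sum_j(\Pi_jI_j^+-G_j)$ of degree at least two.

It remains to bound $\sum_jN_j$, where $N_j$ is the part of $I_j^+-\Pi_jI_j^+$ of degree at least two. Note that $\|N_j\|_2$ also obeys the bound (S6). Fix a small $r_0\le1/12$. There are $O(p)$ pairs with $|r_{jl}|>r_0$, and they contribute at most $C\eta^2(U/x)^2pq$ to $\mathrm E(\sum_j N_j)^2$.

Consider a pair with $|r_{jl}|\le r_0$, and suppress the row index. Write
$$\psi_z(\xi_j)=\nu+\lambda\xi_j+\rho,\qquad \rho\perp1,\ \xi_j.$$
By (S3), $|\lambda|\le C|z|$ and $\|\rho\|_2\le C|z|^2/n$. Use primes for column $l$, with $z'=x+\mathrm i\omega'$, and put
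$$c_{00}=\lambda\lambda'r_{jl}/n,\quad c_{01}=\lambda\,\mathrm E\xi_j\rho',\quad c_{10}=\lambda'\,\mathrm E\rho\xi_l,\quad c_{11}=\mathrm E\rho\rho'.$$
Let $\Theta(c)=(\nu\nu'+c)^n-(\nu\nu')^n-n(\nu\nu')^{n-1}c$. The projection $\Pi_j$ deletes $\rho$ from each factor. Therefore $\mathrm EN_jN_l$ is the integral, against $\chi(z)\chi(z')e^{-(z+z')x/2}/(4\pi^2zz')$, of
$$\Theta(c_{00}+c_{01}+c_{10}+c_{11})-\Theta(c_{00}+c_{01})-\Theta(c_{00}+c_{10})+\Theta(c_{00}).$$
Let $\bar c$ be the sum of the four moduli. Since $\Theta'(0)=0$, this expression is bounded by
$$n^2(|\nu\nu'|+\bar c)^{n-2}\big(|c_{11}|\bar c+|c_{01}c_{10}|\big).$$
We have $n\bar c\le C|zz'|\{|r_{jl}|+(|z|+|z'|)/\sqrt n\}$. If $c_0$ and $r_0$ are small, (S4) now gives
$$|\mathrm EN_jN_l|\le C\bar q^2e^{C|r_{jl}|x^2}\iint e^{-(\omega^2+\omega'^2)/4}\,n^2\big(|c_{11}c_{00}|+|c_{01}|^2+|c_{10}|^2+|c_{11}|^2\big)\,d\omega\,d\omega'.$$

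There are $O(pU^4)$ pairs with $U^{-2}<|r_{jl}|\le r_0$. Each has integral $O(U^8/n)$, so together they contribute $O\{(U/x)^2pq/n\}$.

For the other pairs, the factor $e^{C|r_{jl}|x^2}$ is bounded. Lemma 1(i) gives
$$\sum_{j,l}|r_{jl}|\le Cp^{3/2},\qquad \sum_{j,l}n^2|c_{01}|^2\le Cp|z|^2|z'|^4/n,$$
and likewise for $c_{10}$. Also $n|c_{11}|\le C|zz'|^2/n$. These pairs therefore contribute at most
$$C\bar q^2(p^{3/2}\varepsilon^2+p^2\varepsilon^4)\le C(U/x)^2\{\eta^2pq+\eta^{-2}(pq\varepsilon^2)^2\}.$$
Rescaling $\eta$ completes the proof. ∎

**Lemma 5.** *For $0\le x\le x_*$ and $h>0$,*
$$\mathrm P(|W|>x,\ V\ge\tfrac12)\le CUe^{-x^2/2},$$
$$\mathrm E[\min(Q^2,1);\ |W|>x,\ V\ge\tfrac12]\le CU^3e^{-x^2/2}/n,$$
$$\mathrm P(|S-xQ/2-x|\le h)\le C(h+n^{-1/2})\,e^{xh-x^2/2}.$$

*Proof.* We use the method of mixtures (de la Peña, Klass and Lai, 2004). Integrating over $x/V\le b\le U/V$ shows that
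$$1\{W>x,\ V\ge\tfrac12\}\le Ce^{-x^2/2}\,V\int_0^{2U}e^{bS-b^2V^2/2}\,db.$$
By (S3), the product weight $e^{bS-b^2V^2/2}$ has expectation $1+o(1)$. Under the tilted product law, $\mathrm E_bQ=O(b/\sqrt n)$ and $\operatorname{var}_bQ=O(1/n)$. Hence $\mathrm E_bV\le C$ and $\mathrm E_bQ^2\le CU^2/n$. Since $V\min(Q^2,1)\le CQ^2$, the first two bounds follow.

For the third, put $Y=S-xQ/2-x$. By (S4), the finite measure $e^{xy}\mathrm P(Y\in dy)$ has Fourier transform bounded by $Ce^{-x^2/2-\omega^2/4}$ for $|\omega|\le c_0\sqrt n$. Esseen's concentration inequality bounds the mass of an interval of length $1/T$ by $CT^{-1}$ times the integral of the modulus of the transform over $[-T,T]$. Take $T=c_0\sqrt n$ and cover $[-h,h]$ by such intervals. ∎

The last lemma uses the variational formula for upper sums (Rockafellar and Uryasev, 2000). Put $v_k=u_k^2$ and $h(v)=kv+p\,\mathrm E(Z^2-v)_+$, so that $h(v_k)=\mu_k$.

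**Lemma 6.** *Let $k\to\infty$. For random variables $y_1,\dots,y_p$, put $H(v)=kv+\sum_j(y_j^2-v)_+$. Suppose that*
$$H(v)-H(v_k)=h(v)-h(v_k)+o_p(\sqrt k)$$
*for every deterministic sequence $v\ge0$ with $v-v_k\to0$. Then the sum of the $k$ largest $y_j^2$ equals $H(v_k)+o_p(\sqrt k)$.*

*Proof.* That sum equals $\min_{v\ge0}H(v)$. The convex function $h$ is minimized at $v_k$, and $h''(v)\ge pq(\sqrt v)/2\ge ck$ for $|v-v_k|\le1$. For fixed $\eta>0$, the interval
$$[a,b]=\{v\ge0:h(v)\le\mu_k+\eta\sqrt k\}$$
therefore has length tending to zero.

With probability tending to one, $H(b)>H(v_k)$, and also $H(a)>H(v_k)$ unless $a=0$. On this event the minimum of the convex function $H$ lies in $[a,b]$. At $a$, $b$ and their midpoint, $H-H(v_k)$ lies in $[0,\eta\sqrt k]$ up to $o_p(\sqrt k)$. Convexity then gives $H-H(v_k)\ge-\eta\sqrt k-o_p(\sqrt k)$ on $[a,b]$. Let $\eta\to0$. ∎

## S2 Comparison with Gaussian vectors

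Put $L(u)=\sum_jg_u(t_j)$.

**Proposition 1.** *If $u$ is admissible and $k=pq(u)$, then $L(u)=\sum_j\mathcal M_jg_u+o_p(\sqrt k)$.*

*Proof.* Let $\Omega=\{\min_jV_j\ge1/2,\ \max_j|W_j|\le x_*/2\}$. The exponential lower-tail bound for nonnegative summands gives $\mathrm P(V<1/2)\le e^{-cn}$. With Lemma 5, this shows $\mathrm P(\Omega)\to1$. On $\Omega$,
$$|t^2-W^2|\le C(1+W^4)/n\le1,\qquad 0\le W^2-\widetilde W^2\le W^2\min(Q^2,1).$$
The difference $g_u(t)-g_u(\widetilde W)$ vanishes unless $W^2\ge u^2-1$. Integrating the first two bounds of Lemma 5 gives
$$\mathrm E[\,|g_u(t)-g_u(\widetilde W)|;\ \Omega\,]\le CU^5e^{-u^2/2}/n\le Cq\varepsilon^2.$$

Let $g(y)=\int_u^{x_*}2x\,1\{|y|>x\}\,dx$. On $\Omega$ we have $g_u(\widetilde W)=g(\widetilde W)$. With $\zeta'=2\zeta/(1+V^2)$,
$$\int_u^{x_*}2x\{I^+(x)+I^-(x)\}\,dx=\mathrm E_\zeta\, g(\widetilde W+\zeta').$$
Since $\zeta$ is symmetric, the right side differs from $g(\widetilde W)$ by at most
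$$\int_{\mathbb R} \mathrm E_\zeta(|\zeta'|-|\widetilde W-x|)_+\,|g''|(dx).$$
For $x\ge0$, the integrand is at most $2\mathrm E_\zeta(|\zeta|-|S-xQ/2-x|)_+$. Its expectation is $O(e^{-x^2/2}/n)$ by Lemma 5 and (S2). Negative $x$ are treated by negating the data. On $[0,\infty)$, the measure $|g''|$ has atoms $2u$ at $u$ and $2x_*$ at $x_*$, and density $2$ between them. Thus
$$\mathrm E\,|g(\widetilde W)-\mathrm E_\zeta g(\widetilde W+\zeta')|\le CqU^2/n.\tag{S7}$$

Summed over $j$, both errors are $O(k\varepsilon^2)=o(\sqrt k)$. Now integrate Lemma 4 against $2x\,dx$ over $[u,x_*]$. The resulting $L^1$ error is at most $C\eta\sqrt k+C_\eta' k\varepsilon^2$, and $\eta$ is arbitrary. Finally, $p\|g_u-g\|\to0$, so $\sum_j\mathcal M_jg$ may be replaced by $\sum_j\mathcal M_jg_u$. ∎

For Theorem 4, we allow each row to consist of a fixed number of blocks of length $p$. Each block satisfies (C1) and (C2), and the dependence between blocks is arbitrary. The Gaussian vector then has the covariance matrix of the whole row.

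**Proposition 2.** *Take finitely many statistics $\{L(u)-\mathrm EL^Z(u)\}/\sqrt{pq(u)}$, each with its own block and admissible level. Their joint characteristic function changes by $o(1)$ when every $L(u)$ is replaced by $L^Z(u)$.*

*Proof.* By Proposition 1 and Lemmas 1(ii) and 3, it suffices to compare $\sum_j\mathcal M_jf$ with $\sum_jf(Z_j)$. Here $f(y)=\phi_u(y)+\phi_u(-y)$, with $\phi\in\mathcal S$ fixed.

*Step 1: Gaussian rows.* Suppose the rows are Gaussian, and take $Z_j=S_j$. With $a_d=\mathrm Ef(Z)H_d(Z)$, direct expansion gives
$$\mathrm E\Big[\sum_j\{f(Z_j)-\mathcal M_jf\}\Big]^2=\sum_d a_d^2\Big\{\frac1{d!}-\binom nd n^{-d}\Big\}\sum_{j,l}r_{jl}^d\le\frac{Kp}{2n}\|f''\|^2\le\frac{CkU^4}n=o(k).$$
It remains to replace the rows by Gaussian rows, one at a time.

*Step 2: one replacement.* Label the row being replaced $0$, and the others $1,\dots,n-1$. All rows are independent, with the same covariance and with fourth moments at most $K$.

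Any linear combination of the normalized multilinear statistics is affine in row $0$. Terms of order one and two in its characteristic function therefore match under the replacement. Put $\vartheta(y)=\min(y^2,|y|^3)$, which satisfies $\vartheta(y+y')\le8\vartheta(y)+8\vartheta(y')$. It suffices to show $n\mathrm E\vartheta(D)\to0$ uniformly, where $D$ is the part of one statistic that is linear in row $0$.

Expand the product in (S1) telescopically. The terms involving row $0$ alone cancel between $\phi_u(y)$ and $\phi_u(-y)$. By symmetry we may therefore take $D=\sum_{m\ge1}D_m$, where
$$D_m=\frac1{n\sqrt k}\sum_jX_{0j}X_{mj}B_{mj},$$
$$B_{mj}=\frac1{2\pi U}\int\hat\phi(z/U)\,z^2e^{-zu+z^2/2}\prod_{1\le b<m}(1+z\xi_{bj})\,d\omega.$$
The $D_m$ are martingale differences. Write $\mathrm E_{m-1}$ for conditioning on rows $0,\dots,m-1$.

*Step 3: fourth moments of $B$.* Fix indices $\mathbf j=(j_1,\dots,j_4)$ and put $s=(m-1)/n$. Let $R_s$ be the $4\times4$ positive semidefinite matrix with unit diagonal and off-diagonal entries $sr_{j_ij_{i'}}$. Let $J\subset\{1,2,3,4\}$ be a set of positions whose indices have pairwise correlations at most $r_0$ in modulus. We claim that, for every $\theta\in[0,U]^4$,
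$$\Big|\mathrm E\prod_{i=1}^4B_{mj_i}\Big|\le CU^{8-|J|}\exp\Big(\tfrac12\theta^\top R_s\theta-u\sum_i\theta_i\Big).\tag{S8}$$
Take $z_i=\theta_i+\mathrm i\omega_i$. Apply Lemma 2 to $\prod_b\mathrm E\prod_i(1+z_i\xi_{bj_i})$, with
$$\Lambda=\sum_{i<i'}z_iz_{i'}r_{j_ij_{i'}},\qquad \Delta=C\varepsilon\Big(1+\sum_i|\omega_i/U|^4\Big).$$
The decay of $\hat\phi$ absorbs $e^{C\Delta}$. Apart from the exponential in (S8), what remains is
$$CU^4\int \exp\Big(-\tfrac12\omega^\top R_s\omega-c\sum_i|\omega_i/U|^4\Big)\,d\omega.$$
Since $(R_s)_{JJ}\succeq I/2$, the variables in $J$ integrate to $O(1)$. Each other variable contributes $O(U)$. This proves (S8).

We also need a counting bound. Given at most three indices $j_i$, Lemma 1(i) yields
$$\sum_{l:\ \max_i|r_{j_il}|\le r_0}q\exp\Big(u^2\sum_i|r_{j_il}|\Big)\le Ck.\tag{S9}$$
Indeed, the terms with $\max_i|r_{j_il}|>U^{-2}$ contribute only $O(U^4qe^{u^2/4})=O(1)$, and every other term is $O(q)$.

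Apply (S8) to $\mathbf j=(j,j,l,l)$. If $|r_{jl}|\le r_0$, take every $\theta_i=u/2$ and $|J|=2$. Otherwise take $\theta=(u/2,u/2,0,0)$ and $|J|=1$. With (S9), this gives
$$\sum_{j,l}\mathrm EB_{mj}^2B_{ml}^2\le CU^8k^2e^{-u^2(1-s)/4}.$$
Since $n^{-1}\sum_me^{-u^2(1-s)/8}\le CU^{-2}$, Lemma 1(i) and Minkowski's inequality give
$$\Big\|\sum_m\mathrm E_{m-1}D_m^2\Big\|_2\le \frac K{n^2k}\Big\|\sum_{m,j}X_{0j}^2B_{mj}^2\Big\|_2\le \frac{CU^2}n.\tag{S10}$$

For general $\mathbf j$, choose $J$ maximal and take $\theta=u1_J$. Then
$$\Big|\mathrm E\prod_i B_{mj_i}\Big|\le CU^8q^{|J|}\exp\Big(u^2\sum_{i<i',\ i,i'\in J}|r_{j_ij_{i'}}|\Big).$$
Given the indices in $J$, each other index has $O(1)$ possible values. Call $\mathbf j$ *generic* if its six correlations are all at most $\min(r_0,U^{-2})$ in modulus. A generic $\mathbf j$ has moment $O(U^8q^4)$. By (S9) and the sentence following it, the absolute moments of all nongeneric $\mathbf j$ sum to $O(U^8k^3)$.

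*Step 4: truncating whole rows.* Fix $M\ge1$ and let $\tau_a=1\{|X_a|^2\le M^2U^2p\}$. Put
$$D_m'=\tau_0\tau_mD_m-\mathrm E_{m-1}(\tau_0\tau_mD_m),\qquad D'=\sum_mD'_m.$$
By the Cauchy–Schwarz and Markov inequalities, $\mathrm EX_{aj}^2(1-\tau_a)\le K/(MU)^2$. For $a\in\{0,m\}$, apply Lemma 1(i) in the other of the two rows. This gives
$$\mathrm E(1-\tau_a)D_m^2\le \frac{C}{(MU)^2n^2k}\sum_j\mathrm EB_{mj}^2.$$
Hence $n\mathrm E(D-D')^2\le C/M^2$, by (S10).

Let $\kappa^a_{\mathbf j}=\mathrm E\,\tau_a\prod_iX_{aj_i}$, so that $|\kappa^a_{\mathbf j}|\le K$. If $(X_a',\tau_a')$ is an independent copy of $(X_a,\tau_a)$, then
$$\sum_{\mathbf j}(\kappa^a_{\mathbf j})^2=\mathrm E\,\tau_a\tau_a'\langle X_a,X_a'\rangle^4\le(MU)^4p^2\operatorname{tr}R^2\le K(MU)^4p^3.$$
Use Cauchy–Schwarz for the generic $\mathbf j$, and Step 3 for the others. We obtain
$$\mathrm E\tau_0\tau_mD_m^4=\frac1{n^4k^2}\sum_{\mathbf j}\kappa^0_{\mathbf j}\kappa^m_{\mathbf j}\,\mathrm E\prod_iB_{mj_i}\le\frac{CU^8\{k^3+q^4(MU)^4p^3\}}{n^4k^2}\le\frac{CM^4kU^8}{n^4}.$$
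Rosenthal's martingale inequality states that
$$\mathrm ED'^4\le C\Big\|\sum_m\mathrm E_{m-1}D_m'^2\Big\|_2^2+C\sum_m\mathrm ED_m'^4.$$
Together with (S10), this yields
$$n\mathrm E|D'|^3\le(n\mathrm ED'^2)^{1/2}(n\mathrm ED'^4)^{1/2}\le C\big(U^6/n+M^4kU^{10}/n^2\big)^{1/2}\to0.$$
Thus $\limsup n\mathrm E\vartheta(D)\le C/M^2$. Let $M\to\infty$. ∎

The next result separates the scales in the Gaussian model. Its proof is a Stein–Chen coupling (Barbour, Holst and Janson, 1992). It uses Gaussian regression, as do Feng et al. (2024).

**Proposition 3.** *Let $u\to\infty$, with $k=pq(u)$ bounded away from zero. For another level $u'$, write $k'=pq(u')$. Let $f$ be a fixed linear combination of functions $g_{u'}/\sqrt{k'}$ with $u'\ge u$ and $k'\asymp k$. Let $G$ be a fixed linear combination of statistics $L^Z(u')/\sqrt{k'}$ with $k'/k\to\infty$. Then*
$$\mathrm E\exp\Big\{\mathrm i\sum_jf(Z_j)+\mathrm iG\Big\}=\exp\{p\,\mathrm E(e^{\mathrm if(Z)}-1)\}\,\mathrm Ee^{\mathrm iG}+o(1).$$

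*Proof.* For $0\le\lambda\le1$, put $F_\lambda=\lambda\sum_jf(Z_j)+G$ and $\Psi(\lambda)=\mathrm Ee^{\mathrm iF_\lambda}$. Let $Z'$ be an independent standard normal variable. The vector with coordinates $Z_l^{(j)}=Z_l+r_{jl}(Z'-Z_j)$ has law $N(0,R)$ and is independent of $Z_j$.

Let $F_\lambda^{(j)}$ be $F_\lambda$ evaluated at this vector, and write $F_\lambda=F_\lambda^{(j)}+\lambda f(Z_j)+\mathcal R_j$. Then
$$\Psi'(\lambda)=\mathrm ip\,\mathrm E\{f(Z)e^{\mathrm i\lambda f(Z)}\}\Psi(\lambda)+O\Big(\sum_j\mathrm E|f(Z_j)\mathcal R_j|\Big).$$
Since $p\,\mathrm Ef(Z)^2\le C$, the integrating factor is bounded. It suffices to show that the error tends to zero uniformly in $\lambda$.

We have $|f|\le Cg_u/\sqrt k$. The remainder $\mathcal R_j$ consists of three kinds of terms. A term $g_{u'}(Z')/\sqrt{k'}$ contributes $O(\sqrt{q(u)q(u')})\to0$. A term $g_{u'}(Z_j)/\sqrt{k'}$ occurs only when $k'/k\to\infty$. It contributes $o(1)$ because, for $u'\le u$,
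$$\mathrm Eg_ug_{u'}=\mathrm Eg_u^2+(u^2-u'^2)\mathrm Eg_u,\qquad u^2-u'^2\le2\log(k'/k).\tag{S11}$$

The last kind is $A_j/\sqrt{k'}$, where, with $\tilde Z_l=Z_l-r_{jl}Z_j$,
$$A_j=\int_{Z'}^{Z_j}\sum_{l\ne j}r_{jl}\,g_{u'}'(\tilde Z_l+r_{jl}s)\,ds.$$
Condition on $(Z_j,Z')$ and put $Y=1+|Z_j|+|Z'|$. For $|b|\le rY$,
$$\|g'_{u'}(\tilde Z_l+b)\|_2\le CYe^{-(u'-rY)_+^2/8}=:E_Y.$$
The $\tilde Z_l$, $l\ne j$, have variances at least $1-r^2$, and their correlation matrix has norm at most $K/(1-r^2)$. By Lemma 1, the integrand of $A_j$ has standard deviation $O(E_Y)$.

The function $b\mapsto\mathrm Eg'_{u'}(\tilde Z_l+b)$ vanishes at zero. By Gaussian integration by parts, its derivative is $O(E_Y)$. The integrand of $A_j$ therefore has mean $O(\sum_lr_{jl}^2YE_Y)=O(YE_Y)$. The total contribution of these terms is at most
$$C\sqrt{k/k'}\;q(u)^{-1}\,\mathrm E\big[g_u(Z_j)\,Y^3e^{-(u'-rY)_+^2/8}\big].$$
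Put $\delta=(1-r)/4$. If $u'<(1-\delta)u$, then $k/k'\le e^{-\delta u^2/2}$, and the bound is $O(U^3e^{-\delta u^2/4})$. Otherwise $u'-rY\ge2\delta u$ on $\{Y\le(1+\delta)u\}$, and the complementary event contributes $O(e^{-cu^2})$. In both cases the bound tends to zero. ∎

## S3 Proofs of Theorems 1–3

*Step 1: covariances.* Let $u\ge u'$, $k=pq(u)$ and $k'=pq(u')$. By Šidák's inequality, $|Z_j|$ and $|Z_l|$ are positively quadrant dependent. Both $g_u$ and $g_{u'}-g_u$ are nondecreasing in $|y|$. Hence
$$\operatorname{cov}\{L^Z(u),L^Z(u')\}\ge p\operatorname{var}g_u(Z)\ge ck.\tag{S12}$$
With Lemma 1(ii), this shows $\sigma_k^2\asymp k$.

Both functions are even, so their nonconstant Hermite components have degree at least two. For these degrees, $\sum_{l\ne j}|r_{jl}|^d\le Kr^{d-2}$. Gaussian hypercontractivity then bounds the off-diagonal covariances in total by
$$Cp\,\|g_u(Z)\|_{1+r^2}\|g_{u'}(Z)\|_2.$$
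This is $o(\sqrt{kk'})$ when $u\to\infty$. In that case,
$$\operatorname{cov}\{L^Z(u),L^Z(u')\}=p\,\mathrm Eg_u(Z)g_{u'}(Z)+o(\sqrt{kk'}).\tag{S13}$$
As $u\to\infty$, we have $\mathrm Eg_u\sim2q$ and $\mathrm Eg_u^2\sim8q$. If moreover $k/k'\to\rho>0$, then $u^2-u'^2\to-2\log\rho$. Thus (S11) and (S13) give the formulas in Theorem 2. Together with (S12), they also show that
$$\Xi_n(k,k')\to0\quad\text{if and only if}\quad k/k'\to0.\tag{S14}$$

*Step 2: limits of threshold sums.* Consider the levels $u_{k_i}$ together with finitely many levels $\sqrt{b_p+y}$. All are admissible. Pass to a subsequence on which the numbers $pq(u)$, their mutual ratios and their ratios to $p$ converge in $[0,\infty]$. Group the levels into classes with comparable $pq(u)$.

Apply Proposition 3 repeatedly, starting from the class with smallest $pq(u)$. The classes are asymptotically independent, and their limits are as follows.

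- For the levels $\sqrt{b_p+y}$, we have $pq(\sqrt{b_p+y})\to\pi^{-1/2}e^{-y/2}$. Proposition 3 gives the characteristic functional of the Poisson process with points $-2\log(\sqrt\pi\,\Gamma_i)$.
- For a class with $k\to\infty$ and $k=o(p)$, we have $p\,\mathrm E|f(Z)|^3=O(k^{-1/2})$. The limit is normal, with the covariance given by (S13).
- For a class with $k\asymp p$, the levels are bounded. Lemma 1(ii) reduces the problem to $F=p^{-1/2}\sum_jf(Z_j)$ with $f$ smooth and compactly supported.

For the last class, we use Chatterjee (2009, Theorem 2.2). It bounds the total variation distance from $F$ to the normal law with the same mean and variance by
$$2\sqrt5\,\|R\|^{3/2}\,(\mathrm E|\nabla F|^4)^{1/4}(\mathrm E\|\nabla^2F\|_{\rm op}^4)^{1/4}/\operatorname{var}F.$$
The numerator is $O(p^{-1/2})$. The limit is therefore normal, or degenerate if the variance tends to zero.

By Proposition 2, the statistics $L(u)$ have the same joint limit as the $L^Z(u)$.

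*Step 3: order statistics.* Linear combinations of the functions $(\,\cdot-y)_+$ approximate the indicator of any upper half-line from above and from below. Step 2 therefore gives joint convergence of the exceedance counts of $t_j^2-b_p$. This proves (1).

Now let $k\to\infty$ satisfy (G), and let $v-v_k\to0$. The level $\sqrt v$ is admissible, and Lemma 1(ii) gives
$$\operatorname{var}\{L^Z(\sqrt v)-L^Z(u_k)\}\le Ck(v-v_k)^2=o(k).$$
Proposition 2 then verifies the hypothesis of Lemma 6 for $y_j=t_j$. Hence
$$T_k-\mu_k=L(u_k)-\mathrm EL^Z(u_k)+o_p(\sqrt k).$$
Combining this with Step 2 proves Theorem 2 and Theorem 3(i). Theorem 3(ii) follows from part (i) when $k$ is fixed, and from (2) and (S14) when $k$ diverges. ∎

## S4 Accuracy of the bootstrap

*Proof of Theorem 4.* We use the criterion of Hoeffding (1952). Take two independent sequences of signs and form the rows $(\epsilon_aX_a,\ \epsilon_a'X_a)$. Each block satisfies (C1) and (C2) with the same matrix $R$. The blocks are uncorrelated, so their Gaussian counterparts are independent.

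Pass to a subsequence on which the normalized vector $(T_{k_i})_{i\le s}$ has a limit. Its distribution function $G$ is continuous. By Proposition 2 and Section S3, the two resampled vectors converge jointly to independent copies of this limit.

The conditional distribution function of the normalized vector $(T^*_{k_i})_{i\le s}$, evaluated at any point $y$, thus has mean tending to $G(y)$ and second moment tending to $G(y)^2$. It converges to $G(y)$ in probability. Monotonicity and the continuity of $G$ make the convergence uniform. ∎

## S5 Proof of Theorem 5

*Proof of (i).* Choose a bounded law $F$ with a density and with first four moments $0,1,\kappa,3$, where $\kappa\ne0$. The hypotheses still imply $\log p=o(n^{1/3})$, so $\mathrm P(\Omega)\to1$.

We will use i.i.d. variables $y_j$ with the following properties whenever $v-v_k\to0$. First, $\mathrm P(y_1^2>v)=O(k/p)$. Second, the second and fourth moments of $(y_1^2-v)_+$ are asymptotic to those of $(Z^2-v)_+$. Third, for a bounded sequence $\beta_n$,
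$$p\,\mathrm E(y_1^2-v)_+=p\,\mathrm E(Z^2-v)_++\beta_n\sqrt k+o(\sqrt k).$$
By Lemma 6 and Lyapunov's theorem, the sum of the $k$ largest $y_j^2$ is then asymptotically $N(\mu_k+\beta_n\sqrt k,\ \sigma_k^2)$. Passing to subsequences, we distinguish two cases.

Suppose $u_k$ is bounded, so that $k\asymp p\asymp n^2$. Take $y_j=\min(|t_j|,x_*)$. For both laws, the Edgeworth expansion of Student's statistic (Hall, 1992, Chapter 2) gives, uniformly in $x\ge0$,
$$\mathrm P(|t|>x)=q(x)+\frac{\varphi(x)}n\Big\{\pi_0(x)+\frac{\kappa^2}9x(x^4+2x^2-3)\Big\}+O(n^{-3/2}).$$
Here $\varphi$ is the standard normal density, $\kappa=0$ for normal data, and the polynomial $\pi_0$ is the same for both laws. Integrating over $[\sqrt v,x_*]$ verifies the three properties. The two values of $\beta_n$ differ by
$$\frac{2\kappa^2p}{9n\sqrt k}\int_{u_k}^\infty x^2(x^4+2x^2-3)\varphi(x)\,dx.$$
The integrand changes sign only at $1$, and its integral over $(0,\infty)$ is $9$. The difference is therefore bounded away from zero.

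Suppose instead that $u_k\to\infty$. For normal data, Student's density gives $\mathrm P(|t|>x)=q(x)\{1+O(x^4/n)\}$ for $1\le x\le x_*$. Hence $\beta_n=O(\sqrt k\,u_k^4/n)\to0$.

For the law $F$, take $y_j=\min(|\widetilde W_j|,x_*)$. Lemma 5 and (S5) give $\mathrm P(|\widetilde W|>x)\sim q(x)$ uniformly for $u_k-1\le x\le x_*$. Keep the quadratic term when exponentiating (S4), and note that $P_3=-x^3/3$ at $\omega=0$. Uniformly in the same range, this gives
$$\mathrm E(I^++I^-)=q(x)\Big[1+\{1+o(1)\}\frac{\kappa^2x^6}{18n}\Big].$$
Integrating against $2x\,dx$ and using (S7), we obtain
$$\beta_n\sim\frac{\kappa^2\sqrt k\,u_k^6}{9n}\asymp1.$$
Finally, $t_j^2\ge y_j^2-1/n$ and $k/n=o(\sqrt k)$. Under $F$, the statistic $T_k$ is therefore shifted upward by at least a constant multiple of $\sigma_k$. This proves (i).

*Proof of (ii).* Let $X_a$ be a random sign $\epsilon_a$ times row $J_a$ of a $p\times p$ Hadamard matrix. Take the $J_a$ uniform, with all choices independent. Then $R=I$, $W_j=S_j$, and
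$$\sum_jS_j^2=p+\frac{2p}n\sum_{a<b}\epsilon_a\epsilon_b1\{J_a=J_b\}.$$
By the Poisson limit in the birthday problem, the last sum converges to the difference of two independent Poisson variables with mean $1/(4c)$.

Two distinct coordinates of $X_a$ are uncorrelated symmetric signs, so the columns are pairwise independent. Hence $\sum_j(t_j^2-S_j^2)1\{|S_j|\le x_*\}$ has variance $O(p/n^2)=O(1)$. With probability tending to one, all these indicators equal one.

After centering, $nT_p/(2p)$ thus has a nondegenerate lattice limit. The convergence of types theorem excludes a normal limit under any normalization. ∎
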